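\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\no}{\text{--}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Weak Fano threefolds with $\rho=2$]{Classifying Type II Links of Weak Fano Threefolds with $\rho=2$ by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cutrone and Marshburn listed the possible numerical invariants of a smooth weak Fano threefold at the center of a type II Sarkisov link between terminal Fano threefolds of Picard number one. Their proof rests on a computer search. We give a short proof which uses no computer and no a priori bound on the degree of the threefold. The fundamental divisors of the two sides add up to a multiple of the anticanonical class. In terms of this multiple, the symmetric E1-E1 links are read off from one double inequality, and the other E1-E1 links from one linear equation. Links which contract a divisor to a point are handled by counting sections.
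\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper begins at the step in Section 2 of \cite{CM13} where a system of Diophantine equations is handed to a computer. The output of that search and of its variants forms nine tables, on which much later work relies. Our aim is to derive these tables by an argument that a reader can check in full.

A smooth projective threefold $X$ is \textit{weak Fano} if $-K_X$ is nef and big. Suppose that $\rho(X)=2$ and that the anticanonical contraction of $X$ is small. Then $X$ has a flop $X^+$, and each of $X$ and $X^+$ has one Mori contraction. When both contractions are divisorial we obtain a Sarkisov link of type II with center $X$. We prove the main theorem of Cutrone and Marshburn, in their setting, which is recalled in Section \ref{notation}.

\begin{theorem}\label{main}
Let $X$ be a smooth weak Fano threefold which is the center of a type II link \eqref{link} between terminal Fano threefolds of Picard number one, as in Section \ref{notation}. Up to exchanging the two sides, the type and all numerical invariants of the link are those of a row of Tables 1--9 of \cite{CM13}. More precisely, they are those of a row listed in Section \ref{tables} below.
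\end{theorem}

\begin{remark}
The proof produces the 111 rows of type E1-E1, twelve rows in which exactly one divisor is contracted to a point, and six rows in which both are. The five other rows of \cite{CM13}, which are eliminated there by separate arguments, do not arise. As in \cite{CM13}, the theorem gives necessary conditions and does not assert that every row is realized.
\end{remark}

\subsection{Notation and Assumptions}\label{notation}
We work over $\mathbb C$ and assume the following.
\begin{enumerate}
\item[(i)] $X$ is a smooth projective threefold with $\rho(X)=2$.
\item[(ii)] $A=-K_X$ is nef and big, and the set of $A$-trivial curves is finite and nonempty.
\item[(iii)] $|A|$ has no base points.
\item[(iv)] $A$ is primitive in $\Pic X\cong\Z^2$.
\end{enumerate}
These are the standing assumptions of \cite{CM13}. By \cite{Ko89} (see \cite[Proposition 2.2]{JPR11}), the anticanonical contraction $\psi$ has a flop $X^+$, which is smooth and so satisfies (i)--(iv) as well:
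\begin{equation}\label{link}
\xymatrix{X \ar@{-->}[rr]^{\chi} \ar[d]_{\phi} \ar[dr]^{\psi}& & X^{+} \ar[d]^{\phi^{+}} \ar[dl]_{\psi^{+}} \\
Y & X' & Y^{+}}
\end{equation}
The link has type II, which means that the Mori contractions $\phi$ and $\phi^+$ contract divisors $E$ and $E^+$. For such links (iii) is automatic, and (iv) sets aside only the blowups of a point on the del Pezzo threefolds of degrees 2 and 3 \cite[Propositions 2.5, 2.12, Theorem 2.13]{JPR11}.

We identify $\Pic X$ with $\Pic X^+$ by strict transform. When it matters that a divisor $D$ on $X$ has been moved to $X^+$, we write $\widetilde D$. A superscript $+$ on an invariant means that it is computed on the right side of \eqref{link}. Besides the degrees of $X$, $Y$ and $Y^+$, the tables record the numbers $\alpha$, $\beta$ and $e$ defined by
\[
E^+=\alpha A+\beta E,\qquad e=E^3-\widetilde E^3 .
\]
When $\phi$ is the blowup of a curve, they also record the Fano index $r$ of $Y$, the genus $g$ of the curve, and its degree $d$ with respect to the ample generator of $\Pic Y$.

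We use two classical classifications. The first is that of the contractions.

\begin{theorem}[Mori \cite{Mo82}]\label{mori}
Either $Y$ is smooth and $\phi$ is the blowup of a smooth curve (type E1), or $\phi(E)$ is a point and one of the following holds. In type E2, $\phi$ is the blowup of a smooth point.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{type}&E&\OO_E(E)&\OO_E(A)&\phi^*(-K_Y)&\sigma=A^2.E&E^3\\ \hline
E2&\PP^2&\OO(-1)&\OO(2)&A+2E&4&1\\
E3/E4&\text{quadric in }\PP^3&\OO(-1)&\OO(1)&A+E&2&2\\
E5&\PP^2&\OO(-2)&\OO(1)&A+\frac12E&1&4
\end{array}
\]
\end{theorem}

The second is that of smooth Fano threefolds $Y$ with $\rho(Y)=1$. If $Y$ has index $r$, define $p$ and $c$ by
\[
(-K_Y)^3=2r^2p,\qquad c=h^{1,2}(Y)+r^2p .
\]

\begin{theorem}[{see \cite[\S12.2]{IP99}}]\label{fano}
A smooth Fano threefold of Picard number one is one of the threefolds $X_{2p}$ $(r=1)$, $V_p$ $(r=2)$, $Q$ $(r=3)$, $\PP^3$ $(r=4)$ below. The anticanonical class of $X_6$ is very ample.
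\[
\begin{array}{c|cccccccccc}
&X_2&X_4&X_6&X_8&X_{10}&X_{12}&X_{14}&X_{16}&X_{18}&X_{22}\\ \hline
p&1&2&3&4&5&6&7&8&9&11\\
h^{1,2}&52&30&20&14&10&7&5&3&2&0\\
c&53&32&23&18&15&13&12&11&11&11
\end{array}
\]
\[
\begin{array}{c|ccccc|c|c}
&V_1&V_2&V_3&V_4&V_5&Q&\PP^3\\ \hline
p&1&2&3&4&5&3&2\\
h^{1,2}&21&10&5&2&0&0&0\\
c&25&18&17&18&20&27&32
\end{array}
\]
\end{theorem}

\subsection{History}
The method of comparing intersection numbers across a flop goes back to Iskovskikh and Takeuchi \cite{Tak89}; see \cite[Chapter 4]{IP99}. Jahnke, Peternell and Radloff \cite{JPR11} applied it to the diagrams \eqref{link} in which one side is a fibration. Special classes of links are treated in \cite{Kal12, BL12, Pr21, KP23}. The full list for two divisorial contractions is due to Cutrone and Marshburn \cite{CM13}. The papers \cite{ACM17, CM24, CM26} start from that list and decide which rows exist. We know of no earlier derivation of the whole list without a computer.

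In the E1-E1 case, \cite{CM13} bounds $A^3$ by smoothing $X'$ and then searches through the seven variables $A^3,r,d,g,r^+,d^+,g^+$. The geometric constraints we use all appear there in some form, and we reprove them. The positivity of $e$ comes from \cite{Tkg02, Kal12}, and the symmetry of links with $A^3=2$ from \cite[Remark 4.1.10]{IP99} and \cite[Lemma 2.8]{JPR11}. From \cite{CM13} itself we take the comparison of Hodge numbers, the idea of restricting the anticanonical map to $E$, and the argument of Section \ref{pointpoint}. The relation $H+H^+=nA$ below is a form of \cite[Lemma 2.2]{CM13}. It has analogues in \cite{MM83} for Fano threefolds and in \cite{JPR11} for fibrations. Counts of sections like Lemma \ref{sections} occur in \cite{Tak89}, and in \cite{CM13} as a way to discard individual rows.

What is new is the way the constraints are solved. With $n$ as the main unknown, in place of the degrees and genera of the curves, every constraint is linear in $A^3$. It then follows at once that E1-E1 links with $r=r^+$ are numerically symmetric, which accounts for 91 rows, and that for $r\ne r^+$ there is a formula for $A^3$. The arithmetic that remains is printed in Tables \ref{grid} and \ref{symtable}.

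\section{The E1-E1 Case}

\subsection{Equations}
If $\phi$ has type E1, let $H$ be the pullback of the ample generator of $\Pic Y$. Then
\begin{equation}\label{basis}
A+E=rH,\qquad \Pic X=\Z A\oplus\Z H .
\end{equation}
Lemma \ref{pointbasis} will supply a class $H$ and an integer $r\ge1$ satisfying \eqref{basis} for the other types. Unless a type is specified, this subsection and the next use only \eqref{basis} and its analogue on $X^+$, so they apply to all types.

Put $\pair{D}{D'}=A.D.D'$. A general member of $|A|$ is a smooth surface with trivial canonical class which misses the flopping curves. Hence this pairing is even, and it is the same on $X$ and on $X^+$. Define integers $k,a,p,g,h$ by
\[
2k=\pair AA,\quad a=\pair AH,\quad 2p=\pair HH,\quad 2g-2=\pair EE,\quad h=H^3 .
\]
Riemann--Roch and Kawamata--Viehweg vanishing give $h^0(A)=k+3$. Squaring $E=rH-A$ gives
\begin{equation}\label{genus}
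g=r^2p-ra+k+1 .
\end{equation}
In type E1, $g$ is the genus of the blown up curve, $H^2.E=0$ and $H.E^2=-d$. So $p$ agrees with the invariant in Theorem \ref{fano}, and
\begin{equation}\label{E1}
rh=2p,\qquad d=2rp-a,\qquad h^{1,2}(X)=h^{1,2}(Y)+g=c-ra+k+1 .
\end{equation}

\begin{lemma}\label{sum}
There are integers $n\ge1$ and $s$ such that
\begin{equation}\label{ns}
H+H^+=nA,\qquad a=nk-s,\qquad a^+=nk+s,\qquad p^+=p+ns .
\end{equation}
Moreover
\begin{equation}\label{alpha}
\alpha=\frac{rr^+n-r-r^+}{r}>0,\qquad \beta=-\frac{r^+}{r}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma\subset X$ be a flopping curve. It is not contracted by $\phi$, and $\phi^*(-K_Y)=A+\lambda E$ with $\lambda>0$, so $E.\Gamma>0$. The same holds on $X^+$, and the flop reverses signs, so $E^+.\Gamma<0$. Thus $H.\Gamma>0>H^+.\Gamma$, and $H$, $H^+$ are opposite generators of $\Pic X/\Z A$. This gives $H+H^+=nA$.

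Pairing with $A$ gives $a+a^+=2nk$, which defines $s$. Pairing with $H^+-H$ gives $2p^+-2p=n(a^+-a)=2ns$. Substituting into $E^+=r^+H^+-A$ gives $\alpha$ and $\beta$. Since $E^+\neq E$, the image of $E^+$ on $Y$ is a nonzero effective divisor of class $\alpha(-K_Y)$. So $\alpha>0$, and hence $n\geq1$.
\end{proof}

\subsection{Numerical Checks}

\begin{lemma}\label{defect}
The number $\eps=e/r^3$ satisfies
\begin{equation}\label{eps}
\eps=h+h^++n^3k-3n(p+p^+)>0 .
\end{equation}
\end{lemma}

\begin{proof}
Triple products involving $A$ are preserved by the flop, so $\eps=H^3-\widetilde H^3$. On $X^+$ we have
\[
\widetilde H^3=(nA-H^+)^3=2n^3k-3n^2a^++6np^+-h^+ ,
\]
and the formula follows from \eqref{ns}.

Let $W$ be the normalized graph of $\chi$. Choose a divisor representing $H$, let $P$ and $P'$ be the pullbacks to $W$ of $H$ and $\widetilde H$, and put $F=P'-P$. Then $F$ lies over finitely many points of $X'$. Modulo the pullback of $K_{X'}$, the class $-F$ is the sum of the pullbacks of the $\psi$-ample class $H$ and the $\psi^+$-ample class $H^+$. So $-F$ is ample over $X'$. In particular $F\ne0$, and $F$ is effective by the negativity lemma \cite[Lemma 3.39]{KM98}. Hence $F^3=F.(-F)^2>0$. The images of $F$ in $X$ and $X^+$ have dimension at most one, so $F.P^2=F.P'^2=0$. Therefore
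\[
\eps=P^3-P'^3=-F.P.P'=\tfrac12F^3>0 . \qedhere
\]
\end{proof}

\begin{lemma}\label{hodge}
We have $h^{1,2}(X)=h^{1,2}(X^+)$. In the E1-E1 case this says that
\begin{equation}\label{linear}
(r-r^+)\,nk=c-c^++(r+r^+)\,s .
\end{equation}
\end{lemma}

\begin{proof}
The Hodge--Deligne polynomial is additive, and that of a curve has no term of bidegree $(1,2)$. Since $X$ and $X^+$ differ only along curves, the first claim follows. By \eqref{E1} it reads $c-ra=c^+-r^+a^+$. Now use \eqref{ns}.
\end{proof}

The last two lemmas of this subsection dispose of the smallest values of $k$ and $n$.

\begin{lemma}\label{kone}
If $k=1$, then $X^+\cong X$, so $\phi$ and $\phi^+$ have the same type and $Y^+\cong Y$.
\end{lemma}

\begin{proof}
Here $h^0(A)=4$ and $A^3=2$, so $|A|$ makes $X'$ a double cover of $\PP^3$. Let $\tau$ be the covering involution. For a Weil divisor $D$ on $X'$, the sum $D+\tau^*D$ is pulled back from $\PP^3$. Thus $\tau$ acts as $-1$ on $\Pic X/\Z A$, which means that $\tau\circ\psi\colon X\to X'$ is the flop of $\psi$.
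\end{proof}

\begin{lemma}\label{none}
Suppose that $Y$ is $Q$ or $\PP^3$, that $\phi$ has type E1, and that $r^+=2$, $h^+=p^+$ and $g^+\ge0$. Then $n\ge2$.
\end{lemma}

\begin{proof}
For $Q$ and $\PP^3$ we have $h=p-1$. If $n=1$, then $s=p^+-p$, and \eqref{eps} and \eqref{genus} give $\eps=k-2p-2p^+-1=-g^+\le0$.
\end{proof}

\subsection{Determination of Cases}
Now let both contractions have type E1, with $r\ge r^+$. The formulas above express every tabulated invariant in terms of $Y$, $Y^+$, $n$ and $k$, so it is enough to find these.

\begin{proposition}\label{symmetric}
If $r=r^+$, then the two sides have the same invariants, and the link is one of the 91 numbered entries of Table \ref{symtable}.
\end{proposition}

\begin{proof}
We may assume $s\ge0$. By \eqref{ns} and \eqref{linear}, $p^+=p+ns$ and $c^+=c+2rs$. In Theorem \ref{fano}, raising $p$ never raises $c$ when $r=1$, raises it by at most $3$ when $r=2$, and is impossible when $r\ge3$. Hence $s=0$, and the two sides have the same invariants.

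The conditions $\alpha>0$, $\eps>0$ and $g\ge0$ now read $rn\ge3$ and
\begin{equation}\label{interval}
\frac{(6n-4/r)\,p}{n^3}<k\le\frac{r^2p+1}{rn-1}.
\end{equation}
Both bounds decrease with $n$. For $r=1,2,3,4$ and $n\ge8,6,6,5$ respectively, the lower bound is less than $1$ and the upper bound is less than $2$. In this range \eqref{interval} says that $k=1$ and $rn\le r^2p+2$. For each smaller $n$, Table \ref{symtable} displays \eqref{interval} together with its integer solutions.

Four solutions, marked $\dagger$, must be dropped. They have $r=1$ and
\[
(n,p,k)=(3,1,1),\ (3,3,2),\ (4,2,1),\ (4,3,1).
\]
In the first three, $d=2p-nk\le0$. The last would be a curve of degree $2$ and genus $1$ on $X_6$, whose anticanonical class is very ample.
\end{proof}

From now on $r>r^+$. Then $k\ge2$ by Lemma \ref{kone}, and \eqref{linear} is a formula for $k$.

\begin{proposition}\label{highindex}
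If $r>r^+\ge2$, then the link is No.~89, 103 or 105 of Table \ref{asymtable}.
\end{proposition}

\begin{proof}
If $(Y,Y^+)=(\PP^3,Q)$, then $ns=1$, so $k=12$ and $\eps=0$, which is impossible. Hence $r^+=2$, and $n\ge2$ by Lemma \ref{none}. So $ns=p^+-p\ne\pm1$, which leaves six pairs. For these, \eqref{linear} gives
\[
\begin{array}{c|cccccc}
(Y,Y^+)&(Q,V_1)&(\PP^3,V_2)&(Q,V_3)&(\PP^3,V_5)&(\PP^3,V_4)&(Q,V_5)\\ \hline
(n,s)&(2,-1)&(n,0)&(n,0)&(3,1)&(2,1)&(2,1)\\
nk&-3&7&10&9&10&12
\end{array}
\]
The first two columns contradict $n,k\ge2$. In the third, $k\le5$ and $g^+=k-7<0$. The other three are the stated cases.
\end{proof}

\begin{proposition}\label{indexone}
If $r>r^+=1$, then the link is one of the other 17 rows of Table \ref{asymtable}.
\end{proposition}

\begin{proof}
Here $\alpha>0$ gives $n\ge2$, and our equations are
\begin{equation}\label{kformula}
p^+=p+ns,\qquad k=\frac{c-c^++(r+1)s}{(r-1)n}.
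\end{equation}
Suppose $s\le0$. Then $p^+\le p$, so $c^+\ge c(X_{2p})$. For $Y=V_1,\dots,V_5,Q,\PP^3$ this bounds $c-c^+$ above by $-28,-14,-6,0,5,4,0$ respectively. As $nk\ge4$, we must have $Y=V_5$, $s=0$ and $nk=5$, contradicting $n,k\ge2$. Hence $s\ge1$.

If $Y=V_1$, then $p^+\ge3$, so $a=25-c^++2s\ge4$ and $d=4-a\le0$. Hence $p\ge2$ and $ns\le9$. If $s=1$, then $k\ge2$ and $c^+\ge11$ give $2(r-1)n\le c+r-10$, so $n\le6$. This leaves eleven pairs $(n,s)$, and Table \ref{grid} evaluates \eqref{kformula} for each of them.

\begin{table}[ht]
\caption{The value of $k$ in \eqref{kformula}. A dash means that $p+ns$ is $10$ or exceeds $11$, so that there is no $Y^+$.}\label{grid}
\centering\small
\renewcommand{\arraystretch}{1.35}\setlength{\arraycolsep}{3pt}
$\begin{array}{c|ccccc|ccc|cc|c}
(n,s)&(2,1)&(3,1)&(4,1)&(5,1)&(6,1)&(2,2)&(3,2)&(4,2)&(2,3)&(3,3)&(2,4)\\ \hline
V_2&\frac32&\mathbf2&2^{g}&\frac95&\frac53&\frac{11}2&\frac{13}3&\no&8^{g}&\frac{16}3&\no\\
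V_3&\frac52&\frac73&\mathbf2&\frac95&\frac32&\frac{11}2&4^{g}&3^{g}&\frac{15}2&\no&9^{g}\\
V_4&4^{\eps}&3^{\eps}&\frac52&\mathbf2&\no&\frac{13}2&\no&\no&\no&\no&\no\\
V_5&\frac{11}2&\mathbf4&\mathbf3&\no&\mathbf2&\frac{15}2&\mathbf5&\no&\mathbf9&\no&\no\\
Q&4^{\eps}&\mathbf3&\frac{19}8&\mathbf2&\frac53&\frac{23}4&\mathbf4&\mathbf3&\mathbf7&\no&\mathbf8\\
\PP^3&\frac{19}6&\frac{22}9&\mathbf2&\frac53&\frac{13}9&\frac{29}6&\frac{31}9&\no&\mathbf6&\mathbf4&\no
\end{array}$
\end{table}

Reading by rows, the five integers marked $g$ have $g=-3,-9,-3,-4,-6$ by \eqref{genus}. The three marked $\eps$ have $\eps=-12,0,-4$ by \eqref{eps}. The 17 remaining integers, in bold, are the stated cases.
\end{proof}

\section{The E1-E* Cases (* = 2, 3, 4, 5)}

\subsection{Equations and Bounds}
The three lemmas of this subsection concern a contraction of a divisor to a point. The other side of the link may have any divisorial type.

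\begin{lemma}\label{pointbasis}
In types E2 and E5, \eqref{basis} holds with $r=1$ and $H=A+E$. In type E3/E4 it holds with $r\le2$ and $H$ the pullback of the ample generator of $\Pic Y$.
\end{lemma}

\begin{proof}
In type E2, write $A=tL-2E$, where $L$ is the pullback of the ample generator and $t\le 4$ is the index of $Y$. By (iv), $t$ is odd. If $t=3$, then $Y=Q$ and $A=L+2(L-E)$ is ample, contrary to (ii). So $t=1$, and $A$, $E$ generate $\Pic X$.

In the other types $|A|$ cuts out a base point free subsystem of $|\OO_E(1)|$. On a plane this defines an embedding. On a quadric it defines an embedding or the projection from a point off the quadric, so its fibers have length at most $2$. For a flopping curve $\Gamma$, the nonempty scheme $E\cap\Gamma$ lies in one fiber.

In type E5 we conclude that $E.\Gamma=1$. Since $A$ is primitive and $A.\Gamma=0$, the classes $A$, $E$ form a basis. In type E3/E4, the divisor $E$ has degree $-1$ on its lines, so $\Pic X=\Z H\oplus\Z E$ and $A+E=\phi^*(-K_Y)=rH$. Then $r\le rH.\Gamma=E.\Gamma\le2$.
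\end{proof}

\begin{lemma}\label{sections}
Let $\phi^+(E^+)$ be a point. If $k\ge\sigma^+$, then $\alpha\le1$. If $k>\sigma^+$, then $\alpha<1$.
\end{lemma}

\begin{proof}
By Theorem \ref{mori}, $h^0(\OO_{E^+}(A))=\sigma^++2$. Hence $h^0(A-E^+)\ge k+1-\sigma^+$. A member of $|A-E^+|$ pushes forward to an effective divisor of class $(1-\alpha)(-K_Y)$ on $Y$. If the system has positive dimension, then some member is not supported on $E$, and its pushforward is nonzero.
\end{proof}

\begin{lemma}\label{rone}
If $\phi^+(E^+)$ is a point, then $r^+=1$.
\end{lemma}

\begin{proof}
Otherwise $\phi^+$ has type E3/E4 and $A=2H^+-E^+$, with $H^+$ pulled back from $Y^+$. Then $p^+=h^+$, $g^+=0$ and $k=4h^+-1>2=\sigma^+$. By Lemma \ref{sections} and \eqref{alpha}, $0<2rn-r-2<r$. So $n=1$ and $r\ge3$. By Lemma \ref{pointbasis}, $\phi$ then has type E1, and $Y$ is $Q$ or $\PP^3$. This contradicts Lemma \ref{none}.
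\end{proof}

Thus $H^+=A+E^+$ whenever $\phi^+(E^+)$ is a point, and Theorem \ref{mori} gives
\begin{equation}\label{pointdata}
\begin{gathered}
\pair{E^+}{E^+}=-2,\qquad (-K_{Y^+})^3=2k+\tfrac12(\sigma^+)^2,\\
p^+=k+\sigma^+-1,\qquad h^+=2k+3\sigma^+-6+4/\sigma^+ .
\end{gathered}
\end{equation}

\subsection{Determination of Cases}

\begin{proposition}\label{mixed}
If $\phi$ has type E1 and $\phi^+(E^+)$ is a point, then the link is one of the twelve rows of Table \ref{mixedtable}.
\end{proposition}

\begin{proof}
Put $j=n-1$. Then $H=jA-E^+$, so
\[
\alpha=j-\frac1r>0,\qquad a=2jk-\sigma^+,\qquad p=j^2k-j\sigma^+-1 .
\]

\textit{Case $j=1$.} Here $r\ge2$ and $k=p+\sigma^++1$, and \eqref{genus} becomes
\[
g=(r-1)\bigl((r-1)p-\sigma^+-2\bigr).
\]
So $(r-1)p\ge\sigma^++2$. The left side is $p$ for $V_p$, and $6$ for $Q$ and $\PP^3$. In type E5 this allows $V_3,V_4,V_5,Q,\PP^3$. In type E3/E4 it allows $V_4,V_5,Q,\PP^3$. In type E2 it allows $Q$ and $\PP^3$, but $Y=Q$ would make $Y^+$ a smooth Fano threefold of index one and degree $24$. We obtain the ten rows with $n=2$.

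\textit{Case $j\ge2$.} Here $\alpha\ge1$, so $2\le k\le\sigma^+$ by Lemmas \ref{kone} and \ref{sections}. If $\sigma^+=2$, then $k=2$, and $\alpha=1$ by Lemma \ref{sections}. This forces $r=1$, $j=2$, $p=3$, $a=6$ and $d=0$, which is absurd. So $\phi^+$ has type E2, $Y^+=X_{2k+8}$ and $k\in\{2,3,4\}$.

For each $k$, just one $j$ gives $1\le p\le11$. We compute $h^{1,2}(X)$ from \eqref{E1}:
\[
\begin{array}{cccc|c|c|c}
k&j&p&a&Y&h^{1,2}(X)&h^{1,2}(X^+)=h^{1,2}(Y^+)\\ \hline
2&3&5&8&X_{10},\ V_5&10,\ 7&7\\
3&2&3&8&X_6,\ V_3,\ Q&19,\ 5,\ 7&5\\
4&2&7&12&X_{14}&5&3
\end{array}
\]
By Lemma \ref{hodge} only $V_5$ and $V_3$ survive. These are the two remaining rows.
\end{proof}

\section{The Non E1 Cases}\label{pointpoint}

\begin{proposition}\label{points}
If $\phi(E)$ and $\phi^+(E^+)$ are both points, then the link is one of the six cases of Table \ref{pointtable}.
\end{proposition}

\begin{proof}
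Lemma \ref{rone}, applied to both sides, gives $r=r^+=1$. By \eqref{alpha}, $E+E^+=\alpha A$, where $\alpha=n-2$ is a positive integer. Since $\pair EE=\pair{E^+}{E^+}=-2$, pairing with $E-E^+$ gives $\sigma=\sigma^+$. So the two contractions have the same type. Pairing with $A$ gives $\alpha k=\sigma$. The six cases are the factorizations of $\sigma=4,2,1$.
\end{proof}

Propositions \ref{symmetric}, \ref{highindex}, \ref{indexone}, \ref{mixed} and \ref{points} cover all pairs of types, and together they prove Theorem \ref{main}. \qed

\section{Tables}\label{tables}

All case numbers are those of \cite{CM13}. In every table $-K_X^3=2k$, the coefficients $\alpha$ and $\beta$ are given by \eqref{alpha}, and $e/r^3=\eps$ is given by \eqref{eps}.

\subsection{E1-E1}
Tables \ref{symtable} and \ref{asymtable} together make up Tables 1--3 of \cite{CM13}. In Table \ref{symtable}, $p$ runs over the values allowed by Theorem \ref{fano}, and subscripts are case numbers. The two sides have the same invariants, namely
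\begin{gather*}
-K_Y^3=2r^2p,\qquad d=2rp-nk,\qquad g=r^2p+1-(rn-1)k,\\
\alpha=rn-2,\qquad \beta=-1,\qquad e/r^3=n^3k-(6n-4/r)p .
\end{gather*}

\begin{table}[ht]
\caption{E1-E1 with $r=r^+$}\label{symtable}
\centering\small
\renewcommand{\arraystretch}{1.35}\setlength{\arraycolsep}{3pt}
$\begin{array}{|c|c|c|l|}
\hline
r&n&\text{condition \eqref{interval}}&\text{solutions }(p,k)\\ \hline\hline
1&3&\frac{14p}{27}<k\le\frac{p+1}2&(1,1)_\dagger\ (3,2)_\dagger\ (5,3)_{77}\ (7,4)_{92}\ (9,5)_{100}\ (11,6)_{104}\\
&4&\frac{5p}{16}<k\le\frac{p+1}3&(2,1)_\dagger\ (3,1)_\dagger\ (5,2)_{54}\ (6,2)_{58}\\
&&&(8,3)_{78}\ (9,3)_{80}\ (11,4)_{93}\\
&5&\frac{26p}{125}<k\le\frac{p+1}4&(3,1)_{1}\ (4,1)_{9}\ (7,2)_{55}\ (8,2)_{59}\ (9,2)_{60}\ (11,3)_{79}\\
&6&\frac{4p}{27}<k\le\frac{p+1}5&(4,1)_{2}\ (5,1)_{10}\ (6,1)_{16}\ (9,2)_{56}\ (11,2)_{61}\\
&7&\frac{38p}{343}<k\le\frac{p+1}6&(5,1)_{3}\ (6,1)_{11}\ (7,1)_{17}\ (8,1)_{21}\ (9,1)_{24}\ (11,2)_{57}\\
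&\ge8&k=1,\ n\le p+2&(6,1)_{4}\ (7,1)_{12,5}\ (8,1)_{18,13,6}\\
&&&(9,1)_{22,19,14,7}\ (11,1)_{26,25,23,20,15,8}\\ \hline
2&2&\frac{5p}4<k\le\frac{4p+1}3&(2,3)_{82}\ (3,4)_{95}\ (5,7)_{107}\\
&3&\frac{16p}{27}<k\le\frac{4p+1}5&(1,1)_{27}\ (3,2)_{66}\ (4,3)_{84}\ (5,3)_{85}\ (5,4)_{96}\\
&4&\frac{11p}{32}<k\le\frac{4p+1}7&(2,1)_{32}\ (4,2)_{67}\ (5,2)_{69}\ (5,3)_{83}\\
&5&\frac{28p}{125}<k\le\frac{4p+1}9&(2,1)_{28}\ (3,1)_{36}\ (4,1)_{41}\ (5,2)_{68}\\
&\ge6&k=1,\ n\le2p+1&(3,1)_{33,29}\ (4,1)_{39,37,34,30}\ (5,1)_{43,42,40,38,35,31}\\ \hline
3&1&14<k\le14&\text{none}\\
&2&4<k\le\frac{28}5&(3,5)_{102}\\
&3&\frac{50}{27}<k\le\frac72&(3,2)_{73}\ (3,3)_{88}\\
&4&\frac{17}{16}<k\le\frac{28}{11}&(3,2)_{72}\\
&5&\frac{86}{125}<k\le2&(3,1)_{48}\ (3,2)_{71}\\
&\ge6&k=1,\ n\le9&(3,1)_{47,46,45,44}\\ \hline
4&1&10<k\le11&(2,11)_{111}\\
&2&\frac{11}4<k\le\frac{33}7&(2,3)_{91}\ (2,4)_{99}\\
&3&\frac{34}{27}<k\le3&(2,2)_{76}\ (2,3)_{90}\\
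&4&\frac{23}{32}<k\le\frac{11}5&(2,1)_{53}\ (2,2)_{75}\\
&\ge5&k=1,\ n\le8&(2,1)_{52,51,50,49}\\ \hline
\end{array}$

\smallskip
Where $n$ varies, the case numbers are listed in order of increasing $n$.
\end{table}

\begin{table}[ht]
\caption{E1-E1 with $r>r^+$}\label{asymtable}
\centering\small
\renewcommand{\arraystretch}{1.1}
$\begin{array}{|c|cc|ccc|cc|c|}
\hline
\text{No.}&Y&Y^+&n&s&k&(d,g)&(d^+,g^+)&e/r^3\\ \hline\hline
62&V_2&X_{10}&3&1&2&(3,1)&(3,1)&3\\
63&V_3&X_{14}&4&1&2&(5,1)&(5,1)&25\\
64&V_4&X_{18}&5&1&2&(7,1)&(7,1)&77\\
94&V_5&X_{16}&3&1&4&(9,3)&(3,0)&12\\
81&V_5&X_{18}&4&1&3&(9,2)&(5,0)&47\\
65&V_5&X_{22}&6&1&2&(9,1)&(9,1)&171\\
101&V_5&X_{22}&3&2&5&(7,0)&(5,0)&18\\
110&V_5&X_{22}&2&3&9&(5,0)&(1,0)&3\\
87&Q&X_{12}&3&1&3&(10,7)&(2,0)&14\\
70&Q&X_{16}&5&1&2&(9,3)&(5,0)&103\\
97&Q&X_{18}&3&2&4&(8,2)&(4,0)&20\\
86&Q&X_{22}&4&2&3&(8,1)&(8,1)&48\\
108&Q&X_{18}&2&3&7&(7,2)&(1,0)&4\\
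109&Q&X_{22}&2&4&8&(6,0)&(2,0)&4\\
74&\PP^3&X_{12}&4&1&2&(9,7)&(3,0)&45\\
106&\PP^3&X_{16}&2&3&6&(7,3)&(1,0)&5\\
98&\PP^3&X_{22}&3&3&4&(7,1)&(7,1)&14\\ \hline
89&\PP^3&V_5&3&1&3&(8,4)&(10,4)&24\\
103&\PP^3&V_4&2&1&5&(7,2)&(5,0)&9\\
105&Q&V_5&2&1&6&(7,1)&(7,1)&7\\ \hline
\end{array}$
\end{table}

\subsection{E1-E*}
Table \ref{mixedtable} corresponds to Tables 4--6 of \cite{CM13}. The invariants of the right side come from \eqref{pointdata}.

\begin{table}[ht]
\caption{E1-E2, E1-E3/E4 and E1-E5}\label{mixedtable}
\centering\small
\renewcommand{\arraystretch}{1.1}
$\begin{array}{|c|c|c|cc|c|c|c|}
\hline
\phi^+&\text{No.}&Y&n&k&-K_{Y^+}^3&(d,g)&e/r^3\\ \hline\hline
E2&1&V_5&4&2&12&(12,7)&24\\
&2&V_3&3&3&14&(4,0)&16\\
&3&\PP^3&2&7&22&(6,0)&6\\ \hline
E3/E4&4&\PP^3&2&5&12&(8,6)&5\\
&5&Q&2&6&14&(8,4)&4\\
&6&V_4&2&7&16&(4,0)&4\\
&7&V_5&2&8&18&(6,1)&3\\ \hline
E5&3&\PP^3&2&4&17/2&(9,9)&6\\
&4&V_3&2&5&21/2&(3,0)&6\\
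&5&Q&2&5&21/2&(9,6)&5\\
&6&V_4&2&6&25/2&(5,1)&5\\
&7&V_5&2&7&29/2&(7,2)&4\\ \hline
\end{array}$
\end{table}

\subsection{Non E1}
Table \ref{pointtable} corresponds to Tables 7--9 of \cite{CM13}. Here $\beta=-1$, and the two sides have the same invariants.

\begin{table}[ht]
\caption{E2-E2, E3/E4-E3/E4 and E5-E5}\label{pointtable}
\centering\small
\renewcommand{\arraystretch}{1.1}
$\begin{array}{|c|c|cc|c|c|}
\hline
\text{type}&\text{No.}&k&\alpha&-K_Y^3&e\\ \hline\hline
E2&1&4&1&16&12\\
&2&2&2&12&30\\
&3&1&4&10&90\\ \hline
E3/E4&1&2&1&6&12\\
&2&1&2&4&24\\ \hline
E5&1&1&1&5/2&15\\ \hline
\end{array}$
\end{table}

\clearpage
\end{document}
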